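\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bx}{\mathbf x}
\newcommand{\lh}{\mathsf h}
\newcommand{\lv}{\mathsf v}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\begin{document}

\title[$T$-systems of all types]
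{The solution of $T$-systems of all types for arbitrary boundary,
and Zamolodchikov integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the $T$-system of every simple Lie algebra, simply-laced or not, for
arbitrary boundary. The solution is the partition function for paths on a network
whose weights are Laurent monomials of the initial data. For periodic boundaries it
is a matrix element of a power of one transfer matrix. We then show that this spectral
form persists for every $T$-system of affine~$\boxtimes$~finite type: the solution is a
finite sum of exponentials indexed by weights of an explicit representation of a simple
Lie algebra, whose characters give conserved quantities that are Laurent polynomials in
every cluster. This proves the linear recurrence conjecture of Galashin and Pylyavskyy.
\end{abstract}

\maketitle
\tableofcontents

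\section{Introduction}

The $T$-system of a simply-laced Dynkin diagram is the recursion
\begin{equation}\label{Tsys}
T_{\al,j,k+1}T_{\al,j,k-1}=T_{\al,j+1,k}T_{\al,j-1,k}+\prod_{\beta\sim\al}T_{\beta,j,k}
\qquad (j,k\in\Z),
\end{equation}
where $\al$ is a vertex of the diagram and $\sim$ denotes adjacency. The types
$B_r,C_r,F_4,G_2$ have more involved versions, recalled in Example \ref{nonsl}. These
systems govern fused transfer matrices of spin chains and $q$-characters of
Kirillov--Reshetikhin modules; see the survey \cite{KNS}.

In type $A$ the initial value problem is well understood. Speyer \cite{Sp} solved the
octahedron recurrence by perfect matchings. Building on \cite{DFK1}, Di Francesco
\cite{DF} solved the $A_r$ system for data on an arbitrary stepped surface. His main
theorem expresses $T_{\al,j,k}$ through $\al$ non-intersecting paths on a network, and he
suggested that the construction should adapt to other Lie algebras. Later work added
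walls \cite{DFK2}, a dimer formulation \cite{DF2}, principal coefficients \cite{Vi} and a
quantization in rank one \cite{DFK3}, always in type $A$. In other types, the solutions that
equal $1$ along a wall are related to generalized minors and determinantial modules
\cite{GLS,HL,KKOP}. Laurent positivity by itself is now a general theorem on cluster
algebras \cite{LS,GHKK}.

Our first result, Theorem \ref{main1}, extends the network solution to all types and all
boundaries. It covers the four non-simply-laced families, as well as \eqref{Tsys} on any
finite tree. In type $B_r$ it again gives non-intersecting paths on a planar network.

When the boundary is periodic in $j$, the network formula becomes a resolvent, as
observed for the $A_r$ $Q$-system in \cite[Section 5]{DF}. The index $j$ then runs over a
cycle, that is, over an affine diagram of type $\hat A$. This is one instance of the system
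\begin{equation}\label{GD}
T_{v,k+1}T_{v,k-1}=\prod_w T_{w,k}^{\Gamma_{vw}}+\prod_w T_{w,k}^{\Delta_{vw}},
\end{equation}
in which $\Gamma$ and $\Delta$ are commuting adjacency matrices, of a union of affine
diagrams and of a union of finite diagrams respectively. Galashin and Pylyavskyy
\cite{GP1} classified the quivers of this \emph{affine $\boxtimes$ finite} type. Their list
has $19$ items, one of which consists of the products of two diagrams. They showed that no
other non-periodic bipartite recurrent quiver has linearly recurrent solutions, and they
conjectured that all of these do; see also \cite[Conjecture 1.7(2)]{GP2}. This was known
for $\Delta=0$ \cite{ARS,KS} and for diagrams of types $\hat A$ and $A$ \cite{P,GP1,GP2}.
For $Q$-systems, where the affine diagram is $\hat A_1$, Williams \cite{W} obtained
conserved quantities from double Bruhat cells. To our knowledge the general conjecture has
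remained open.

Our second result, Theorem \ref{main2}, determines the form of the solution of every such
system, skew-symmetrizable ones included. We attach to \eqref{GD} a simple Lie algebra
$\g$ and an integer $p$, and prove that
$$T_{v,k+pn}=\sum_\mu c_\mu Z^{n\mu}\qquad (n\in\Z).$$
Here $\mu$ runs over weights of an explicit irreducible $\g$-module, and $Z$ is a point of
the torus that does not depend on $v$ or $k$. The characters of $Z$ are Laurent polynomials
in every cluster. The conjecture follows. The proof does not use the classification.

Several tools are borrowed. The unfolded form of the non-simply-laced systems comes from
\cite{FHOO} and from the $i$-box formalism (see \cite{KKOP}). The exchange relations of
Lemma \ref{exchange} are those of double Bruhat and Bott--Samelson cells
\cite{FZ1,BZ,SW}, and their use as a flat connection follows \cite{DF,DF2}. Forcing a
Hankel determinant to vanish by a size estimate is the classical method of Kronecker,
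Borel and Dwork. The convexity of degrees on tropical spaces is familiar from \cite{GHKK}.

Here is the plan. Section 2 puts the $T$-systems of all types in one form and encodes
their boundaries by words. Section 3 derives the network solution. Section 4, which is
logically independent of the previous two, treats the system \eqref{GD}. Section 5 applies
it to the conjecture, and Section 6 lists what remains open.

\section{$T$-systems and their boundaries}

\subsection{T-system}

Fix a finite tree $\cD$. For each vertex $\al$ choose two locally finite sets
$P_\al,Q_\al\subset\R$, unbounded above and below, such that
$$P_\al\cap P_\beta=Q_\al\cap Q_\beta=\emptyset\qquad(\al\sim\beta).$$
The \emph{layer} $\al$ is a copy of the $(u,v)$ plane, cut into rectangular \emph{cells} by
the lines $u\in P_\al$ and $v\in Q_\al$. The corners $(\al,u,v)$ of the cells are called
\emph{nodes}. There is one unknown per cell, and $T_\al(u,v)$ denotes the unknown of the
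cell containing $(u,v)$. There is one equation per node:
\begin{equation}\label{cellT}
T_\al(u^+,v^+)\,T_\al(u^-,v^-)=T_\al(u^+,v^-)\,T_\al(u^-,v^+)+\prod_{\beta\sim\al}T_\beta(u,v).
\end{equation}
The superscripts select the four cells around the node.

\begin{example}[Simply-laced types]\label{sl}
Let $\ep_\al\in\{0,1\}$ be a proper two-colouring of $\cD$ and take
$P_\al=Q_\al=\ep_\al+1+2\Z$. Place $T_{\al,j,k}$ in the cell with centre $(k+j,k-j)$. Then
\eqref{cellT} is the half $j+k\equiv\ep_\al \pmod 2$ of \eqref{Tsys}. The other half is an
independent copy of it.
\end{example}

\begin{example}[Types $B_r,C_r,F_4,G_2$]\label{nonsl}
Let $d=3$ for $G_2$ and $d=2$ otherwise. Put $d_a=1$ for a short simple root and $d_a=d$
for a long one. With a suitable scale for the spectral parameter $s$, the $T$-system
\cite{KNS} reads
$$T^{(a)}_m(s+d_a)\,T^{(a)}_m(s-d_a)=T^{(a)}_{m+1}(s)\,T^{(a)}_{m-1}(s)+\prod_{b\sim a}F_b .$$
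Here $F_b=T^{(b)}_{md_a/d_b}(s)$ if $d_b\le d_a$, and otherwise
$$F_b=\prod_{l=1}^dT^{(b)}_{m_l}(s_l),\qquad m_l=\Big\lfloor\frac{m-l}d\Big\rfloor+1,\qquad
s_l=s-m+2l-1+d(m_l-1).$$
Like the index $j$ in \cite{DF}, the index $m$ runs over $\Z$.

The Dynkin diagram consists of a path of short roots joined to a path of long roots. Form
$\cD$ by keeping the short path and attaching $d$ copies of the long one. This gives
$A_{2r-1},D_{r+1},E_6,D_4$ respectively. Number each path $i=0,1,\dots$ from the junction
and set
$$P_\al=Q_\al=\begin{cases}1+i+2\Z&\text{on the short path,}\\
2c+di+2d\Z&\text{on the $c$-th long path, }1\le c\le d.\end{cases}$$
In a layer lying over $a$, place $T^{(a)}_m(s)$ in the cell with centre $(s+d_am,s-d_am)$.

If $d_b\le d_a$, the node $(s+d_am,s-d_am)$ is the centre of a cell of the adjacent layer
over $b$, and this cell carries $F_b$. If $d_b>d_a$, the node lies in the $d$ cells with
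centres $(s_l+dm_l,s_l-dm_l)$, one on each long path. So \eqref{cellT} is one of the
independent subsystems into which the $T$-system splits. The others are its translates in $s$.
\end{example}

\subsection{Boundaries}

Introduce letters $\lh_{\al,u}$ ($u\in P_\al$) and $\lv_{\al,v}$ ($v\in Q_\al$), said to have
colour $\al$. A \emph{staircase} in layer $\al$ is a sequence indexed by $\Z$ that contains
each letter of colour $\al$ once, the $\lh$'s by increasing $u$ and the $\lv$'s by
decreasing $v$. We view it as a walk on cells, which crosses the line $u$ rightwards at
$\lh_{\al,u}$ and the line $v$ downwards at $\lv_{\al,v}$. Each gap between two letters thus
has a \emph{current cell}.

The node $(\al,u,v)$ is \emph{past} if $\lh_{\al,u}$ precedes $\lv_{\al,v}$, and \emph{future}
otherwise. The past nodes of a layer form a lower set for the coordinatewise order.

\begin{defn}\label{bdry}
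A \emph{boundary} is a choice of one staircase per layer with the following property. If
$(\al,u,v)$ is past and $\beta\sim\al$, then every node $(\beta,u',v')$ with $u'<u$ and
$v'<v$ is past.
\end{defn}

In Example \ref{sl}, a staircase is a path $(j,k_{\al,j})_{j\in\Z}$ with steps $\pm1$ that
contains no straight half-line. The condition of Definition \ref{bdry} becomes
$|k_{\al,j}-k_{\beta,j}|=1$ for $\al\sim\beta$. These are the stepped surfaces of \cite{DF}.
Straight half-lines must be excluded for the data to determine the whole solution.

A cell is visited by the staircase exactly when its lower left corner is past and its upper
right corner is future. We then say that it lies \emph{on} the boundary. It lies \emph{above}
if its lower left corner is future, and \emph{below} if its upper right corner is past. The
map $(u,v)\mapsto(-u,-v)$ produces a system and a boundary of the same kind, with above and
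below exchanged. It therefore suffices to compute the solution above the boundary.

\begin{lemma}
Independent indeterminates, or positive numbers, placed on the cells of a boundary extend to
a unique solution of \eqref{cellT}. None of its values is zero.
\end{lemma}

\begin{proof}
Use the equation at a future node $n$ to define the unknown whose cell has lower left corner
$n$. Every other cell in that equation has a future upper right corner, by Definition
\ref{bdry}. So it either lies on the boundary, or has as lower left corner a future node
smaller than $n$. The recursion terminates, because a layer $\beta$ has finitely many future
nodes $(u',v')$ smaller than a given node $(\bar u,\bar v)$: both $\lv_{\beta,v'}$ and
$\lh_{\beta,u'}$ lie between $\lv_{\beta,\bar v}$ and $\lh_{\beta,\bar u}$. No subtraction
occurs, so no value vanishes. Past nodes are treated symmetrically, and each equation is used
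exactly once.
\end{proof}

\subsection{Boundaries as words}

A \emph{word} is a sequence indexed by $\Z$ that contains each letter of each colour once, and
satisfies the following whenever $\al=\beta$ or $\al\sim\beta$:
\begin{equation}\label{adm}
\lh_{\al,u}\text{ precedes }\lh_{\beta,u'}\text{ if }u<u',\qquad
\lv_{\al,v}\text{ precedes }\lv_{\beta,v'}\text{ if }v>v'.
\end{equation}
The letters of each colour form a staircase, and \eqref{adm} shows that these staircases form
a boundary. Each gap of the word has a current cell in every layer. The next lemma replaces
the six-vertex encoding of \cite{DF}.

\begin{lemma}\label{word}
Every boundary comes from a word.
\end{lemma}

\begin{proof}
First let $\cD$ be a single edge $\al\sim\beta$. Let $J$ be the lower set of
$(P_\al\cup P_\beta)\times(Q_\al\cup Q_\beta)$ generated by the past nodes of the two layers. By
Definition \ref{bdry}, a node of either layer belongs to $J$ if and only if it is past. Order
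the $\lh$'s and the $\lv$'s among themselves by \eqref{adm}, and put $\lh_u$ before $\lv_v$ if and
only if $(u,v)\in J$. This is a total order because $J$ is a lower set, and it restricts to
the two staircases. In each layer every row and every column contains both past and future
nodes, so no row or column of $J$ is empty or full. Hence each letter has letters of the
other kind on both sides, and all intervals of the order are finite. So the order is a word.

In general, remove a leaf $\beta$ of $\cD$, with neighbour $\al$, and take by induction a word
for the smaller tree. Directly after each letter of colour $\al$, insert the finite block of
letters of colour $\beta$ that follows it in the word of the edge $\al\sim\beta$. The result
satisfies \eqref{adm}.
\end{proof}

\section{The solution as a path model on networks}

\subsection{Step operators}

Let $e_\al,f_\al,h_\al$ be the Chevalley generators of the simply-laced Kac--Moody algebra
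with diagram $\cD$. In Example \ref{nonsl}, and in Example \ref{sl} for a Dynkin diagram,
this algebra and the modules below are finite-dimensional.

\begin{defn}
On an integrable module, set
$$H_\al(a,b;M)=\exp\Big(\frac M{ab}f_\al\Big),\qquad
V_\al(a,b)=\Big(\frac ab\Big)^{h_\al}\exp\Big(\frac ba\,e_\al\Big).$$
\end{defn}

These are the images, under the action of the group $SL_2$ attached to $\al$, of
\begin{equation}\label{twobytwo}
\begin{pmatrix}1&0\\ \frac M{ab}&1\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}\frac ab&1\\0&\frac ba\end{pmatrix}.
\end{equation}

Given a solution of \eqref{cellT} and a word, we attach an operator to each letter. For a
letter of colour $\al$, let $a$ and $b$ be the values of the current cell of layer $\al$ before
and after it. Let $M$ be the product of the current values in the layers adjacent to $\al$.
The operator is $H_\al(a,b;M)$ for a letter $\lh$, and $V_\al(a,b)$ for a letter $\lv$. For a
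finite segment $w$ of the word, $\cT(w)$ is the product of its operators from left to right.

\subsection{Mutations}

\begin{lemma}\label{exchange}
Exchanging two consecutive letters $\lv_{\beta,v}\,\lh_{\al,u}$ of a word gives another word.
For a fixed solution, this changes neither the product of their two operators nor the
operator of any other letter.
\end{lemma}

\begin{proof}
Condition \eqref{adm} never compares an $\lh$ with a $\lv$, so it is preserved. The current
cells change only at the gap between the two letters, so the other operators are unaffected.

Let $\beta\ne\al$. Then $[e_\beta,f_\al]=0$. If the colours are not adjacent, the two operators
commute and keep their arguments. If $\beta\sim\al$, then
$t^{h_\beta}f_\al t^{-h_\beta}=tf_\al$, which gives the required identity
$$V_\beta(a,b)\,H_\al(c,d;bM')=H_\al(c,d;aM')\,V_\beta(a,b).$$

Let $\beta=\al$. The staircase passes through the values $a=T_\al(u^-,v^+)$,
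$b=T_\al(u^-,v^-)$ and $c=T_\al(u^+,v^-)$. The exchange replaces $b$ by $b'=T_\al(u^+,v^+)$.
By \eqref{adm}, the current cell of each adjacent layer contains $(u,v)$, so \eqref{cellT}
says that $bb'=ac+M$. Multiplying the matrices \eqref{twobytwo}, we find
\begin{equation}\label{VH}
V_\al(a,b)\,H_\al(b,c;M)=\begin{pmatrix}\frac{b'}c&1\\ \frac M{ac}&\frac ba\end{pmatrix}
=H_\al(a,b';M)\,V_\al(b',c)
\end{equation}
in $SL_2$, hence in the module.
\end{proof}

\subsection{Projection and network}

Fix a boundary, and a word for it as in Lemma \ref{word}.

\begin{defn}
Let $x$ be a cell above the boundary, with lower left corner $(\al,u,v)$. Its
\emph{projection} $w_x$ is the segment of the word that begins with $\lv_{\al,v}$ and ends with
$\lh_{\al,u}$. We write $t_x$ for the initial value in layer $\al$ that is current just after
$w_x$.
\end{defn}

Let $L_\al$ be the irreducible module whose highest weight is the fundamental weight of $\al$.
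Let $|\al\rangle$ be its highest weight vector, and $\langle\al|$ the linear form that takes
the coefficient of this vector. We use the canonical basis $\mathcal B$ of $L_\al$ at $q=1$.
It consists of weight vectors and contains $|\al\rangle$. Its $\Z$-span is stable under all
$e_\beta^n/n!$ and $f_\beta^n/n!$, and in simply-laced type the matrices of $e_\beta,f_\beta$
in this basis have non-negative entries \cite[Theorem 22.1.7]{Lus}. The divided powers
therefore have entries in $\Z_{\ge0}$.

To each letter of $w_x$ we associate a graph with a left and a right copy of $\mathcal B$ as
vertices. For each $n\ge0$ it has the following edges from $\mathsf b$ on the left to
$\mathsf b'$ on the right, where $h_\beta\mathsf b=\lambda\mathsf b$:
\begin{equation}\label{chips}
\begin{array}{c|c|c}
\text{operator}&\text{number of edges}&\text{weight of each edge}\\ \hline
H_\beta(a,b;M)&(f_\beta^n/n!)_{\mathsf b,\mathsf b'}&(M/ab)^n\\
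V_\beta(a,b)&(e_\beta^n/n!)_{\mathsf b,\mathsf b'}&(a/b)^{\lambda-n}
\end{array}
\end{equation}
The network $N_x$ is the concatenation of these graphs. Each vertex has finitely many
incoming edges, so finitely many paths end at any given vertex.

\subsection{General solution}

\begin{thm}\label{main1}
For any system \eqref{cellT}, any boundary, and any cell $x$ of layer $\al$ above it, the
solution at $x$ is
\begin{equation}\label{sol}
T_x=t_x\,\langle\al|\,\cT(w_x)\,|\al\rangle .
\end{equation}
Equivalently, $T_x/t_x$ is the partition function for paths across $N_x$ from $|\al\rangle$ to
$|\al\rangle$, with the monomial weights \eqref{chips}. In particular $T_x$ is a Laurent
polynomial in the initial data with coefficients in $\Z_{\ge0}$.
\end{thm}

\begin{proof}
By Lemma \ref{exchange}, we may move all the letters $\lh$ of $w_x$ to the left of all its
letters $\lv$ without changing $\cT(w_x)$. Consider the gap between the two groups. The last
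$\lh$ of colour $\al$ before it is $\lh_{\al,u}$, and the first $\lv$ of colour $\al$ after it is
$\lv_{\al,v}$. Its current cell in layer $\al$ is therefore $x$.

We have $\langle\al|H_\beta=\langle\al|$ for every $\beta$. Moreover
$V_\beta|\al\rangle=|\al\rangle$ for $\beta\neq\al$, and
$V_\al(a,b)|\al\rangle=\frac ab|\al\rangle$. The factors $a/b$ telescope from the middle gap to
the end of $w_x$, and their product is $T_x/t_x$. This proves \eqref{sol}. Expanding the
product of matrices in the basis $\mathcal B$ gives the sum over paths.
\end{proof}

When $\cD=A_n$, the module $L_\al$ is the $\al$-th exterior power of the vector representation.
The matrix element in \eqref{sol} is then the leading principal $\al\times\al$ minor of a
product of matrices of size $n+1$. A letter of colour $\beta$ contributes the identity
matrix with a block \eqref{twobytwo} inserted in rows and columns $\beta,\beta+1$. Such a product
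is the path matrix of a planar network, and the Lindstr\"om--Gessel--Viennot theorem gives:

\begin{cor}
In type $A_r$ (resp.\ $B_r$), the quantity $T_x/t_x$ is the partition function for $\al$
non-intersecting paths, from heights $1,\dots,\al$ to heights $1,\dots,\al$, on a planar
network with $r+1$ (resp.\ $2r$) horizontal lines.
\end{cor}

In type $A_r$, let $G$ be the diagonal matrix with entries $1,T_1,\dots,T_r$, where $T_\beta$ is
the current value in layer $\beta$. Replacing each step matrix $X$ by
$G_{\rm before}XG_{\rm after}^{-1}$ gives exactly the matrices $H$ and $V$ of \cite{DF}.

\subsection{An example}

Take \eqref{Tsys} with the flat boundary $k\in\{0,1\}$, and let us compute $T_{\al,j,3}$. Let
$a,b,c,d,e$ be the initial values in layer $\al$ at positions $j-2,\dots,j+2$. For
$\beta\sim\al$, let $p_\beta,q_\beta,r_\beta$ be those in layer $\beta$ at positions $j-1,j,j+1$.
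A prime denotes the value at time $2$. The word can be chosen so that
$$\cT(w_x)=V_\al H_\al\cdot\prod_{\beta\sim\al}V_\beta H_\beta\cdot V_\al H_\al .$$
Between these three factors only the states $|\al\rangle$ and $f_\al|\al\rangle$ contribute. By
\eqref{VH},
$$T_{\al,j,3}=e\Big(\frac{b'}c\cdot\frac{d'}e+\prod_\beta\frac{q'_\beta}{r_\beta}\cdot
\frac{\prod_\beta r_\beta}{ce}\Big)=\frac{b'd'+\prod_\beta q'_\beta}c,$$
in agreement with \eqref{Tsys}. At the trivalent vertex of a diagram of type $D$ or $E$, this is
a sum over $4+8$ paths.

\subsection{Periodic boundaries}

\begin{cor}\label{periodic}
Consider \eqref{Tsys} with a boundary and initial data of period $2N$ in $j$. Let
$x=(\al,j,k)$ lie above the boundary. Choose a periodic word, and let $g$ be the product of
the operators over one period, starting at the first letter of $w_x$. Then
$$\sum_{n\ge0}s^n\,T_{\al,j,k+2Nn}=t_x\,\langle\al|\,(1-sg^2)^{-1}\,\cT(w_x)\,|\al\rangle .$$
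\end{cor}

\begin{proof}
The construction of Lemma \ref{word} commutes with the translation
$(u,v)\mapsto(u+2N,v-2N)$, so it gives a periodic word. Increasing $k$ by $2Nn$ extends the
projection by $n$ periods at each end. Its operator becomes $g^{2n}\cT(w_x)$.
\end{proof}

For a Dynkin diagram, the eigenvalues of $g^2$ are the values $Z^\mu$ of the weights of $L_\al$
at one point $Z$ of the torus. We now establish the same structure for all the systems
\eqref{GD}, where no group element $g$ is given in advance.

\section{The affine $\boxtimes$ finite case}

\subsection{T-system}

From now on $v,w$ denote elements of a finite set $\cV$, each with a parity
$\ep_v\in\{0,1\}$. We make the following assumptions on the $\cV\times\cV$ matrices
$\Gamma,\Delta$, whose entries lie in $\Z_{\ge0}$.
\begin{itemize}
\item[(i)] Their entries vanish when $\ep_v=\ep_w$, we have $\Gamma_{vw}\Delta_{vw}=0$, and the
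graph of $\Gamma+\Delta$ is connected.
\item[(ii)] They commute, and both are self-adjoint for one positive diagonal scalar product
$(\cdot,\cdot)$ on $\R^\cV$.
\item[(iii)] $2-\Gamma$ is a direct sum of affine Cartan matrices, and $2-\Delta$ is a direct
sum of Cartan matrices of finite type.
\end{itemize}
The case of symmetric matrices is that of the affine $\boxtimes$ finite quivers of \cite{GP1}.

We consider \eqref{GD} for the unknowns $T_{v,k}$ with $k\equiv\ep_v\pmod2$, and with
indeterminates $T_{v,\ep_v}=x_v$ as initial data. Let $K=\Q(x_v:v\in\cV)$, and let $\bx(k)$ be
the set of unknowns at times $k$ and $k+1$.

The matrix $b_{wv}=(-1)^{\ep_v}(\Gamma_{vw}-\Delta_{vw})$ is skew-symmetrizable. Mutation at all
vertices of one parity changes its sign, because the new entries between vertices of the other
parity are, up to sign, those of $\Gamma\Delta-\Delta\Gamma=0$. The exchange relations are
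\eqref{GD}, so each $\bx(k)$ is a cluster. Let $\cU\subset K$ be the \emph{upper cluster algebra},
the ring of elements that are Laurent polynomials over $\Z$ in every cluster. By the Laurent
phenomenon \cite{FZ2}, all $T_{v,k}$ belong to $\cU$.

The data on any stepped surface $(k_v)$, with $|k_v-k_w|=1$ along the edges of $\Gamma+\Delta$,
also form a cluster. It is reached by reordering the above mutations, since consecutive
mutations at non-adjacent vertices commute. Statements about $\cU$ therefore apply to arbitrary
boundaries.

\subsection{The associated Lie algebra}\label{lie}

Let $C_1,\dots,C_m$ be the components of $\Gamma$. Let $\delta^{(i)}$ be the primitive positive
integer vector on $C_i$ with $\Gamma\delta^{(i)}=2\delta^{(i)}$, extended by zero. Write
$\delta_v$ for its entry at $v\in C_i$. By the tables in \cite[Chapter 4]{Kac}, each $C_i$ has a
vertex with $\delta_v=1$. Since $\Delta$ preserves $\ker(2-\Gamma)$, we get
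$$\Delta\delta^{(j)}=\sum_iA_{ij}\delta^{(i)},\qquad A_{ij}\in\Z_{\ge0}.$$
The matrix $A$ is symmetrizable and indecomposable. Such quotient matrices are also used
in \cite{GP2}.

The Perron--Frobenius vector of $\Gamma+\Delta$ is unique up to scale, so it is an eigenvector of
both $\Gamma$ and $\Delta$. By (iii) the eigenvalues are $2$ and $\kappa=2\cos(\pi/h)$, where
$h\ge2$ is the Coxeter number of any component of $\Delta$. So this vector is
$\sum_iq_i\delta^{(i)}$, with $q_i>0$ and $Aq=\kappa q$. In particular $A_{ii}\in\{0,1\}$.

Let $\Lambda$ be the lattice with basis $\om_1,\dots,\om_m$, and let
$\Lambda^*={\rm Hom}(\Lambda,\R)$. Define $\al_i\in\Lambda$ and $\al_i^\vee,q\in\Lambda^*$ by
$$\al_i=2\om_i-\sum_jA_{ij}\om_j,\qquad
\Big\langle\al_i^\vee,\sum_j\mu_j\om_j\Big\rangle=\frac{2\mu_i}{2-A_{ii}},\qquad
\pa q{\om_i}=q_i .$$
The integers $\pa{\al_j^\vee}{\al_i}$ form an indecomposable generalized Cartan matrix. The form
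$q$ is a positive combination of the $\al_j^\vee$, and
\begin{equation}\label{qpos}
\pa q{\al_i}=(2-\kappa)q_i>0 .
\end{equation}
So this Cartan matrix has finite type \cite[Corollary 4.3]{Kac}. We call $\g$ its simple Lie
algebra and $W$ its Weyl group, with simple reflections $s_i$. The vector $\om_i$ is the $i$-th
fundamental weight if $A_{ii}=0$, and twice that weight if $A_{ii}=1$. We put
$R_+=\sum_i\Z_{\ge0}\al_i$ and write $\mu\le\lambda$ for $\lambda-\mu\in R_+$.

The matrix $\Gamma$ is diagonalizable, with spectrum in $[-2,2]$ and stable under Galois
conjugation. By Kronecker's theorem, there is an even integer $p>0$ such that every eigenvalue
of $\Gamma$ has the form $2\cos(2\pi l/p)$ with $l\in\Z$. We fix the least such $p$, and let
$\Phi$ be the automorphism of $K$ that sends $T_{v,k}$ to $T_{v,k+p}$.

\subsection{Tropical trajectories and a lower bound on degrees}

A \emph{trajectory} is a sequence $\xi(k)\in\Lambda^*$, $k\in\Z$, whose coordinates
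$\xi_i(k)=\pa{\xi(k)}{\om_i}$ satisfy
\begin{equation}\label{traj}
\xi_i(k+1)-2\xi_i(k)+\xi_i(k-1)=\max\big(0,-\pa{\xi(k)}{\al_i}\big).
\end{equation}
It is determined by two consecutive terms, which are arbitrary. Given a trajectory, assign to
$T_{v,k}$ ($v\in C_i$) the weight $\delta_v\xi_i(k)$. The degree of a nonzero Laurent
polynomial in $\bx(k)$ is the largest weight of its monomials. Degrees add under products, so
the degree extends to $K^\times$.

\begin{lemma}\label{chart}
This function $\deg_\xi$ on $K^\times$ does not depend on $k$.
\end{lemma}

\begin{proof}
Compute degrees in $\bx(k-1)$. To pass to $\bx(k)$ we replace each $T_{v,k-1}$ by
$T_{v,k+1}=B_v/T_{v,k-1}$, where $B_v$ is the right side of \eqref{GD} and involves only unchanged
variables. The degree of this element is
$$\delta_v\max\Big(2\xi_i(k),\sum_jA_{ij}\xi_j(k)\Big)-\delta_v\xi_i(k-1)=\delta_v\xi_i(k+1),$$
which is its assigned weight. Its top-degree part is a nonzero polynomial in the unchanged
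variables, divided by $T_{v,k-1}$. The top-degree parts of the elements of $\bx(k)$ are thus
algebraically independent. Hence the terms of largest weight of a polynomial in $\bx(k)$ cannot
cancel in top degree, and the two degree functions agree.
\end{proof}

By \eqref{qpos}, the constant sequence $q$ is a trajectory. The next lemma is the key estimate.

\begin{lemma}\label{nonneg}
Every nonzero $f\in\cU$ satisfies $\deg_qf\ge0$.
\end{lemma}

\begin{proof}
A sequence $y(k)q$ with $y(k)\in\R$ is a trajectory if and only if
\begin{equation}\label{scalar}
y(k+1)+y(k-1)=\max\big(2y(k),\,2\cos(\pi/h)\,y(k)\big).
\end{equation}
One solution is
\begin{equation}\label{bounce}
y_h(k)=\begin{cases}-k&k\le0,\\ -\sin(\pi k/h)/\sin(\pi/h)&0\le k\le h,\\ k-h&k\ge h.\end{cases}
\end{equation}
For $s\in\Z$, let $F(s)$ be the degree of $f$ for the trajectory $k\mapsto y_h(k-s)q$. By Lemma
\ref{chart} we may compute it in any $\bx(k)$, and $f$ is a Laurent polynomial in each of them.

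First use $\bx(s-1)$. At the times $s-1$ and $s$, the trajectories with parameters $s+1$, $s$, $s-1$
take the values $(2q,q)$, $(q,0)$, $(0,-q)$. The middle pair is the average of the other two. The
degree of a Laurent polynomial is a convex function of the weights, so
$2F(s)\le F(s-1)+F(s+1)$. Thus $F$ is convex, and $F(s)+F(-s)\ge2F(0)$.

Now use $\bx(0)$. For $s\ge h$, the trajectories with parameters $s$ and $-s$ take the values
$(sq,(s-1)q)$ and $((s-h)q,(s+1-h)q)$ at the times $0$ and $1$. Hence $F(\pm s)=s\deg_qf+O(1)$ as
$s\to+\infty$. So $2s\deg_qf$ is bounded below, which forces $\deg_qf\ge0$.
\end{proof}

\subsection{Formal diagonalization}

Grade the Laurent polynomials in $\bx(0)$ by $\Lambda$, giving $x_v$ ($v\in C_i$) the \emph{level}
$\delta_v\om_i$. A monomial of level $\mu$ has $\deg_q$ equal to $\pa q\mu$. Let $K_\mu\subset K$
consist of $0$ and the quotients of homogeneous Laurent polynomials whose levels differ by $\mu$.

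Let $\cS$ be the ring of formal sums $\sum_\mu f_\mu$, with $f_\mu\in K_\mu$, that are supported in a
finite union of sets $\lambda-R_+$. It contains the Laurent polynomials. It is a domain, as one sees
from leading terms for a generic linear form close to $q$. Its field of fractions therefore
contains $K$. Let $\fm$ be the set of series supported in $-R_+\setminus\{0\}$. Then $1+\fm$ is a
multiplicative group, and $\exp:\fm\to1+\fm$ is an isomorphism.

For an $m$-tuple $z$ and $\mu=\sum\mu_i\om_i$ we write $z^\mu=\prod z_i^{\mu_i}$.

\begin{lemma}\label{leading}
For $v\in C_i$ we have $T_{v,k}\in x^{e_{v,k}}(1+\fm)$, where $x^{e_{v,k}}$ is a Laurent monomial of
level $\delta_v\om_i$. There are Laurent monomials $z_1,\dots,z_m$ of level $0$ such that
$$x^{e_{v,k+p}}=z_i^{\delta_v}\,x^{e_{v,k}} .$$
If $\xi,\eta\in\Lambda^*$ and each $x_v$ has weight $\delta_v\pa{\xi+\ep_v\eta}{\om_i}$, then
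$z^\mu$ has weight $p\pa\eta\mu$. In particular the $z^\mu$ are distinct monomials.
\end{lemma}

\begin{proof}
Define $e_{v,k}\in\Z^\cV$ by $x^{e_{v,\ep_v}}=x_v$ and
\begin{equation}\label{linear}
e_{v,k+1}+e_{v,k-1}=\sum_w\Gamma_{vw}e_{w,k}.
\end{equation}
The constant family $\delta_v\om_i$ solves \eqref{linear}, so it gives the levels. The leading
monomials of the two products in \eqref{GD} then have levels $2\delta_v\om_i$ and
$2\delta_v\om_i-\delta_v\al_i$. The first claim follows by induction on $k$, in both directions.

Set $e_{v,k}=0$ for $k\not\equiv\ep_v$. Then \eqref{linear} holds for all $v$ and $k$, and we may
decompose it along the eigenvectors of $\Gamma$. An eigenvalue in $(-2,2)$ contributes a sequence of
period $p$. The eigenvalues $\pm2$ have the eigenvectors $((\pm1)^{\ep_v}\delta^{(i)}_v)_v$, with
coefficients equal to $(\pm1)^k$ times an affine function of $k$. As $p$ is even, it follows that
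$e_{v,k+p}-e_{v,k}=\delta_v\zeta_i$ for $k\equiv\ep_v$, where $\zeta_i$ depends only on $i$. A vertex
with $\delta_v=1$ shows that $\zeta_i\in\Z^\cV$. We put $z_i=x^{\zeta_i}$.

Finally, the weight of $x^{e_{v,k}}$ is $\delta_v\pa{\xi+k\eta}{\om_i}$, because this family solves
\eqref{linear} and has the right initial values. This gives the weight of $z_i$.
\end{proof}

By the lemma, $\Phi x_v\in z_i^{\delta_v}x_v(1+\fm)$. It follows that
\begin{equation}\label{triang}
\Phi f\in z^\mu f\,(1+\fm)\qquad(0\ne f\in K_\mu),
\end{equation}
first for monomials, then for homogeneous Laurent polynomials, and then for their quotients.
Applying $\Phi$ term by term extends it to a ring endomorphism of $\cS$. The next lemma is a
linearization of Poincar\'e type.

\begin{lemma}\label{diag}
There are $\Phi$-invariant series $Z_i\in z_i(1+\fm)$ with the following property. Every series $f$
supported in $\lambda-R_+$ can be written as
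\begin{equation}\label{expand}
f=\sum_{\mu\le\lambda}c_\mu,\qquad c_\mu\in K_\mu\,(1+\fm),\qquad\Phi c_\mu=Z^\mu c_\mu .
\end{equation}
The $Z_i$ are algebraically independent over $\Q$. Every $\Phi$-invariant series lies in
$K_0\,(1+\fm)$.
\end{lemma}

\begin{proof}
By \eqref{triang}, $\Phi-1$ acts triangularly on $\fm$, with nonzero diagonal entries $z^\mu-1\in K_0$.
Solving level by level shows that it is bijective on $\fm$. Taking exponentials, we see that every
element of $1+\fm$ has the form $u/\Phi u$ with $u\in1+\fm$.

Write $\Phi z_i/z_i=u_i/\Phi u_i$ and put $Z_i=z_iu_i$, which is invariant. Next, for
$0\ne f_\mu\in K_\mu$, write $\Phi f_\mu/(Z^\mu f_\mu)=u/\Phi u$. Then $f_\mu u$ is an eigenvector
with eigenvalue $Z^\mu$ and leading term $f_\mu$. Subtracting such eigenvectors from $f$, by
increasing height of $\lambda-\mu$, gives \eqref{expand}.

The level $0$ part of a polynomial relation among the $Z_i$ would be the same relation among the
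$z_i$, and there is none. Finally, let $\mu$ be maximal in the support of a nonzero invariant series.
Then $z^\mu=1$ by \eqref{triang}, so $\mu=0$. Every element of the support lies below a maximal one,
which proves the last claim.
\end{proof}

\subsection{Truncation of the expansion}

Fix $v\in C_i$ and $k\equiv\ep_v$. Put $f=T_{v,k}$ and $\lambda=\delta_v\om_i$, expand $f$ as in
\eqref{expand}, and let $S=\{\mu:c_\mu\ne0\}$. By Lemma \ref{leading} we have $\lambda\in S$. Moreover
\begin{equation}\label{formal}
T_{v,k+pn}=\Phi^nf=\sum_{\mu\in S}c_\mu Z^{n\mu}\qquad(n\ge0).
\end{equation}

\begin{lemma}\label{finite}
The set $S$ is finite. The polynomial $P(X)=\prod_{\mu\in S}(X-Z^\mu)$ has its coefficients in $\cU$,
and \eqref{formal} holds for all $n\in\Z$.
\end{lemma}

\begin{proof}
\emph{Vanishing of Hankel determinants.} Let $D_N=\det(\Phi^{a+b}f)_{0\le a,b<N}$, an element of $\cU$.
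Inserting \eqref{formal} in each row gives
$$D_N=\sum_{\mu_0,\dots,\mu_{N-1}\in S}\Big(\prod_ac_{\mu_a}Z^{a\mu_a}\Big)\det\big(Z^{b\mu_a}\big)_{a,b},$$
where each level receives finitely many contributions. Only terms with distinct $\mu_a$ survive, and
such a term is supported in $\sum_a\mu_a-R_+$. By \eqref{qpos}, only finitely many $\mu\le\lambda$
satisfy $\pa q\mu>-1$. So for large $N$, every monomial of the Laurent polynomial $D_N$ has negative
$\deg_q$. Lemma \ref{nonneg} then forces $D_N=0$.

\emph{The recurrence.} Since $D_1\ne0$, we can choose $N\ge1$ with $D_N\ne0$ and $D_{N+1}=0$. There are
unique $J_0,\dots,J_{N-1}\in K$ such that
\begin{equation}\label{rec}
\Phi^{a+N}f+\sum_{b=0}^{N-1}J_b\,\Phi^{a+b}f=0
\end{equation}
for $0\le a<N$. As $D_{N+1}=0$, this also holds for $a=N$. Both $(J_b)$ and $(\Phi J_b)$ thus solve the
equations $1\le a\le N$, whose determinant is $\Phi D_N\ne0$. Hence $\Phi J_b=J_b$, and \eqref{rec} holds
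for all $a\in\Z$. Because $D_N\ne0$, the polynomial $P_0=X^N+\sum J_bX^b$ is the minimal polynomial of
the sequence $(\Phi^nf)_{n\ge0}$ over any field containing $K$.

\emph{Laurent property of the coefficients.} We use Fatou's argument. Let $\cL$ be the ring of Laurent
polynomials over $\Z$ in any one cluster. The sequence takes values in $\cL$. By \eqref{rec}, taking the
first $N$ terms embeds the $\cL$-module spanned by its shifts into $\cL^N$. As $\cL$ is Noetherian, some
shift is an $\cL$-linear combination of the earlier ones. So $P_0$ divides a monic polynomial of
$\cL[X]$, and $P_0\in\cL[X]$ by Gauss's lemma. Hence all $J_b$ lie in $\cU$, and in particular in $\cS$.

\emph{The roots.} Equation \eqref{rec} with $a=0$ now reads $\sum_{\mu\in S}P_0(Z^\mu)c_\mu=0$. Each
$P_0(Z^\mu)$ is an invariant series, so by Lemma \ref{diag} the term of index $\mu$ lies in
$K_\mu(1+\fm)$. If some term were nonzero, we could take one with $\mu$ maximal, and the sum would have
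a nonzero component of level $\mu$. Therefore $P_0(Z^\mu)=0$ for all $\mu\in S$. The $Z^\mu$ are distinct,
so $S$ is finite and $P$ divides $P_0$. By \eqref{formal}, $P$ annihilates the sequence, so $P=P_0$.
Both sides of \eqref{formal} obey this recurrence on all of $\Z$, and $P(0)\ne0$, so they agree for
negative $n$ too.
\end{proof}

\subsection{Weyl group symmetry}

A trajectory moves in a straight line as long as it stays in the dominant chamber. We now let it bounce
off one wall, and compare the degrees of the conserved quantities before and after.

\begin{lemma}\label{weyl}
The set $S$ is stable under $W$.
\end{lemma}

\begin{proof}
For $1\le l\le|S|$, let $E_l$ be the $l$-th elementary symmetric function of the $Z^\mu$, $\mu\in S$. By
Lemma \ref{finite} it is a $\Phi$-invariant Laurent polynomial in $\bx(0)$. It is therefore given by the
same Laurent polynomial in $\bx(k)$ for every multiple $k$ of $p$. Its part of level $0$ is the $l$-th
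elementary symmetric function of the monomials $z^\mu$, in which nothing cancels. Its other monomials
have levels in $-R_+\setminus\{0\}$.

For $\eta\in\Lambda^*$, let $\sigma_l(\eta)$ be the sum of the $l$ largest of the numbers $\pa\eta\mu$,
$\mu\in S$. Let $\xi$ be a trajectory with $\xi(k+1)-\xi(k)=\eta$ at some multiple $k$ of $p$. Evaluated
on $\bx(k)$, a monomial of level $\nu$ has weight $\pa{\xi(k)}\nu$ plus a term that depends only on
$\eta$ and on the monomial. So there is a constant $C(\eta)$ beyond which the level $0$ part dominates,
and Lemma \ref{leading} gives
\begin{equation}\label{deep}
\min_j\,\pa{\xi(k)}{\al_j}\ge C(\eta)\quad\Longrightarrow\quad
\deg_\xi E_l=p\,\sigma_l(\eta)\ \text{ for all }l.
\end{equation}

Fix an index $i\in\{1,\dots,m\}$. Choose $\eta$ injective on $\Lambda$, with $\pa\eta{\al_i}=-1$. Let
$h'=2+A_{ii}\in\{2,3\}$, so that $A_{ii}=2\cos(\pi/h')$. Given $n\ge1$ and $C'>0$, define $\xi(0)$ by
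$\pa{\xi(0)}{\al_i}=pn$ and $\pa{\xi(0)}{\al_j}=C'$ for $j\ne i$. For $0\le k\le2pn+1$, define $\xi(k)$ by
$$\xi_j(k)=\xi_j(0)+k\pa\eta{\om_j}\quad(j\ne i),\qquad\pa{\xi(k)}{\al_i}=y_{h'}(k-pn),$$
with $y_{h'}$ as in \eqref{bounce}.

The second difference of $\pa{\xi(k)}{\al_i}$ is $2-A_{ii}$ times that of $\xi_i(k)$. So \eqref{scalar},
for $h'$, gives \eqref{traj} for the index $i$. The differences $\xi(k)-\xi(0)$ do not depend on $C'$. For
large $C'$, all $\pa{\xi(k)}{\al_j}$ with $j\ne i$ are thus as large as we wish in this range of $k$, and
\eqref{traj} holds for these indices too. Hence $\xi$ extends to a trajectory.

At $k=0$ its increment is $\eta$. At $k=2pn$ its increment agrees with $\eta$ on the $\om_j$, $j\ne i$,
and takes the value $+1$ on $\al_i$, so it equals $\eta\circ s_i$. At these two times
$\pa{\xi(k)}{\al_i}$ is $pn$ and $pn-h'$. Taking first $n$ and then $C'$ large, we may apply \eqref{deep}
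at both times. We obtain $\sigma_l(\eta)=\sigma_l(\eta\circ s_i)$ for all $l$. So $\eta$ takes the same
values on $S$ and on $s_iS$. As $\eta$ is injective, $S=s_iS$.
\end{proof}

\subsection{General solution}

For $v\in C_i$, let $\Pi_v$ be the set of weights of the irreducible $\g$-module of highest weight
$\delta_v\om_i$.

\begin{thm}\label{main2}
Let $\Gamma,\Delta$ satisfy {\rm(i)--(iii)}, and let $\g,\Lambda,W,p$ be as in Section \ref{lie}. There
are elements $Z_1,\dots,Z_m$, algebraic over $K$ and algebraically independent over $\Q$, with the
following properties.
\begin{itemize}
\item[(a)] For every $v\in C_i$ and $k\equiv\ep_v$ there is a $W$-stable set $S\subset\Pi_v$ containing
$\delta_v\om_i$, and there are nonzero $c_\mu\in K(Z_1,\dots,Z_m)$, such that
$$T_{v,k+pn}=\sum_{\mu\in S}c_\mu Z^{n\mu}\qquad(n\in\Z).$$
\item[(b)] For every $W$-invariant element $\chi$ of the group ring $\Z[\Lambda]$, the value $\chi(Z)$ is
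a Laurent polynomial over $\Z$ in every cluster, and is conserved under $k\mapsto k+p$. This applies in
particular to the character of each irreducible $\g$-module with dominant highest weight in $\Lambda$.
\end{itemize}
\end{thm}

\begin{proof}
(a) The formula is Lemma \ref{finite}, and $S$ is $W$-stable by Lemma \ref{weyl}. Inverting a Vandermonde
matrix shows that $c_\mu\in K(Z_1,\dots,Z_m)$. For $\mu\in S$, all $W$-conjugates of $\mu$ are
$\le\delta_v\om_i$. This property characterizes the elements of $\Pi_v$ \cite[\S21.3]{Hum}.

(b) For each $i$ choose $v\in C_i$ with $\delta_v=1$. Let $S_i$ and $P_i$ be the set and the polynomial of
Lemma \ref{finite} for $f=x_v$, so that $\om_i\in S_i\subset\om_i-R_+$. The field $K(Z_1,\dots,Z_m)$ is
the splitting field of $\prod_iP_i$ over $K$. An element of its Galois group permutes the roots of each
$P_i$. It therefore acts by $Z^\mu\mapsto Z^{\gamma\mu}$, where $\gamma$ belongs to the group $G$ of
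automorphisms of $\Lambda$ that preserve every $S_i$.

We claim that $G=W$. Lemma \ref{weyl} gives $W\subset G$. Each $\gamma\in G$ satisfies
$\gamma\om_i\le\om_i$ for all $i$, hence $\gamma\mu\le\mu$ for all dominant $\mu\in\Lambda$. Let
$\rho=\sum_i\om_i$. After multiplying $\gamma$ by an element of $W$, we may assume that $\gamma\rho$ is
dominant. Then
$$\gamma\rho\le\rho=\gamma^{-1}(\gamma\rho)\le\gamma\rho .$$
So the elements $\om_i-\gamma\om_i$ of $R_+$ have sum zero, and $\gamma=1$. This proves the claim. It
follows that $\chi(Z)\in K$.

Let $\cL$ be the Laurent ring of any cluster. The $Z^\mu$ with $\mu\in S_i$ are integral over $\cL$, by
Lemma \ref{finite}. Their product is $1$, because the sum of the elements of $S_i$ is $W$-invariant and
hence zero. So $Z_i$ and $Z_i^{-1}$ are integral over $\cL$, and so is $\chi(Z)$. Since $\cL$ is integrally
closed in $K$, we get $\chi(Z)\in\cL$. Finally, $\chi(Z)$ is conserved because $\Phi Z_i=Z_i$.
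\end{proof}

\subsection{Examples}

\begin{example}
Take the product of an affine diagram with a Dynkin diagram $X$, both of type $ADE$. Then $\g$ has type
$X$. For a cycle of length $2N$ we have $p=2N$ and all $\delta_v=1$, in agreement with Corollary
\ref{periodic}. For $\hat E_8$ and $X=E_6$ we have $p=60$. Over the extending vertex of $\hat E_8$ and a
minuscule vertex of $E_6$, the set $\Pi_v$ is a single orbit. So $S=\Pi_v$, and the minimal recurrence of
$n\mapsto T_{v,k+60n}$ has order exactly $27$.
\end{example}

\begin{example}
Let $\Gamma$ be a hexagon and let $\Delta$ join opposite vertices. Then $m=1$ and $A_{11}=1$, so
$\g=\mathfrak{sl}_2$ and $\Pi_v$ is the set of three weights of the adjoint module. With all initial
values equal to $1$, the solution is $1,1,2,6,21,77,286,\dots$ It obeys $T_{k+1}=4T_k-T_{k-1}-1$, and is
indeed a combination of $(2+\sqrt3)^k$, $1$ and $(2+\sqrt3)^{-k}$.
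\end{example}

\begin{example}
One of the quivers in \cite{GP1} has $C_1=\hat A_3$ and $C_2=\hat D_5$, with $\Delta$ made of two paths of
type $A_5$. Each vertex of $C_1$ is joined to one leaf and one inner vertex of $C_2$. Here $A_{12}=3$ and
$A_{21}=1$, so $\g$ has type $G_2$, and $p=12$. The leaves of $C_2$, the vertices of $C_1$ and the inner
vertices of $C_2$ correspond to the modules of dimensions $7$, $14$ and $27$. Their recurrences have orders
at most $7$, $13$ and $19$.
\end{example}

\section{Application: the Galashin--Pylyavskyy conjecture}

\begin{cor}\label{GP}
Assume {\rm(i)--(iii)}. For each $v$, all the sequences $n\mapsto T_{v,k+pn}$ satisfy the linear
recurrence with characteristic polynomial $\prod_{\mu\in\Pi_v}(X-Z^\mu)$. Its coefficients lie in $\cU$,
and its constant term is $\pm1$. For positive real initial data, $k^{-1}\log T_{v,k}$ has a finite
positive limit as $k\to+\infty$.
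\end{cor}

\begin{proof}
The statements on the recurrence follow from Theorem \ref{main2}, since $\Pi_v$ is $W$-stable. The
coefficients are Laurent polynomials, so the recurrence specializes to positive real data. There it gives
$\log T_{v,k}\le C(1+k)$ for $k\ge0$.

Let $\theta_k\in\R^\cV$ have the entries $\log T_{v,k}$ for $\ep_v\equiv k$, and $0$ elsewhere. Let $Y_{v,k}$
be the ratio of the second product in \eqref{GD} to the first. Then
$$\theta_{k+1}+\theta_{k-1}-\Gamma\theta_k=g_k,$$
where $g_k$ has the entries $\log(1+Y_{v,k})$ for $\ep_v\not\equiv k$, and $0$ elsewhere. Define
$\xi(k)\in\Lambda^*$ by $\xi_i(k)=2(\delta^{(i)},\theta_k)/(\delta^{(i)},\delta^{(i)})$. The second
difference of $\xi_i$ is a positive multiple of $(\delta^{(i)},g_k)$, so $\xi_i$ is convex. It has a linear
upper bound for $k\geq 0$, so its slopes are bounded there, and $\sum_{k\ge0}g_k$ converges.

By variation of constants, the components of $\theta_k$ along the eigenvalues of $\Gamma$ in $(-2,2)$ remain
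bounded. The components along $\pm2$ then give $\log T_{v,k}=\delta_v\xi_i(k)+O(1)$ for $v\in C_i$. Hence
$\log Y_{v,k}=-\delta_v\pa{\xi(k)}{\al_i}+O(1)$. Since $Y_{v,k}\to0$, every $\pa{\xi(k)}{\al_i}$ tends to
$+\infty$. Each $\om_i$ is a positive combination of simple roots, so $\xi_i(k)\to+\infty$. A convex sequence
with bounded slopes that tends to $+\infty$ has a finite positive limiting slope.
\end{proof}

This proves the integrability conjecture of \cite{GP1} and both assertions of
\cite[Conjecture 1.7(2)]{GP2}. The periodic case was settled in \cite{GP0}, and the converse in \cite{GP1}.
Together, these results show that the $T$-system of a connected bipartite recurrent quiver is linearly
recurrent if and only if the quiver is of finite $\boxtimes$ finite or affine $\boxtimes$ finite type.

\section{Conclusion}

We have extended the network solution for arbitrary boundary from type $A_r$ to the $T$-systems of all simple
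Lie algebras. We have also shown that the spectral form it takes on periodic boundaries is shared by all
affine $\boxtimes$ finite systems.

Two questions are left open. First, Theorem \ref{main2} produces the spectrum of a transfer matrix, but not a
network. We have not proved that the characters $\chi(Z)$ have non-negative coefficients in every cluster.
Second, Theorem \ref{main1} concerns the clusters that come from boundaries. The question raised in \cite{DF},
of finding networks for the remaining clusters, is not answered here.

\end{document}
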